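\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}

\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Sl}{\mathsf{sl}}
\DeclareMathOperator{\So}{\mathsf{so}}
\DeclareMathOperator{\Sp}{\mathsf{sp}}
\DeclareMathOperator{\Su}{\mathsf{su}}

\begin{document}

\title{Lie quasi-states on semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
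We determine the continuous Lie quasi-states on all real semisimple Lie algebras,
solving in this class a problem of Entov and Polterovich, and extend Gleason's
theorem to all compact simple Lie algebras of rank at least two.
\end{abstract}

\maketitle

\section*{Introduction}

Must the expectation value of a quantum observable depend linearly on the
observable, if linearity is postulated only for observables which commute? This
question from the foundations of quantum mechanics was answered by Gleason
\cite{gleason} in 1957. It returned half a century later in symplectic topology,
where Floer theory produced nonlinear functionals which are linear on all
Poisson-commutative subspaces (see \cite{ep-symp} and \cite{pr}).

The following notion from \cite{ep} covers both situations. A \emph{Lie
quasi-state} (for short, a \emph{quasi-state}) on a real Lie algebra $\fg$ is a
function $\zeta: \fg \to \R$ such that
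\begin{equation}\label{eq-qs}
\zeta(ax + by) = a\zeta(x) + b\zeta(y) \quad\text{whenever } [x,y] = 0 ,
\end{equation}
for $x,y \in \fg$ and $a,b \in \R$. For finite-dimensional $\fg$, the space of
continuous quasi-states is denoted by $\Q(\fg)$. It contains $\fg^*$. If $\fg$ is
simple of Hermitian type, it also contains a nonlinear invariant function $\mu$,
which for $\Sp(2n,\R)$ is the asymptotic Maslov index.

Entov and Polterovich \cite{ep} raised the problem of describing $\Q(\fg)$.
Gleason's theorem says that on $\Su(n)$, $n \ge 3$, every quasi-state bounded near
zero is linear. The main result of \cite{ep} is that
$\Q(\fg) = \fg^* \oplus \R\mu$ for $\fg = \Sp(2n,\R)$, $n \ge 3$; the case $n=2$ was
left open there. Bj\"orklund and Hartnick \cite{bh} treated all reductive Lie
algebras, and some others, under the additional assumption that the quasi-state is
invariant under the adjoint group. We know of no earlier description without that
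assumption which goes beyond particular series of algebras.

Here we solve the problem for all reductive Lie algebras. It reduces at once to
simple ones, and for these the answer (Theorem \ref{th-main}) is a dichotomy. If
$\fg$ is of real rank one, or is $\Su(2)$ or $\Sl(3,\R)$, then $\Q(\fg)$ is
infinite-dimensional, and we describe it explicitly. In all other cases, including
$\Sp(4,\R)$, every continuous quasi-state is linear, up to a multiple of $\mu$ in
the Hermitian case. For compact algebras we replace continuity by boundedness, as
in Gleason's original theorem (Theorem \ref{th-b}).

The method comes from the work of Makhlouf and Zusmanovich on Hom-Lie structures
\cite[\S\S 1,2]{mz}. They note that the solutions of their linear identity form a
module, and decompose it under a torus. Then they test the identity on elements of
the torus which annihilate one root but not another. Such elements exist in rank
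$\ge 2$, and this is why $\Sl(2)$ is their only exception. We do the same with the
identity (\ref{eq-qs}). The new feature is that two tori have to be used
separately, a maximal split one and a maximal compact one, and the exceptional
algebras are exactly those for which one of the two is a line.

In \S \ref{sec-mod} we set up the module structure and collect preliminaries. The
weight computation is done in \S \ref{sec-torus}. It is applied in
\S \ref{sec-high} to algebras in which neither torus is a line, and in
\S \ref{sec-exc} to the remaining ones. Up to this point neither Gleason's theorem
nor the theorem of \cite{ep} is used. Bounded quasi-states are the subject of
\S \ref{sec-b}, and \S \ref{sec-gr} contains an application to Lie groups.

\section{Quasi-states as a module}\label{sec-mod}

All Lie algebras are finite-dimensional. For the structure theory of real
semisimple Lie algebras we refer to \cite{knapp}.

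If $\fg = \fg_1 \oplus \fg_2$ is a direct sum of ideals, then
$\zeta(x_1 + x_2) = \zeta(x_1) + \zeta(x_2)$ for any quasi-state $\zeta$ and
$x_i \in \fg_i$. On the other hand, the projections of an abelian subalgebra to
$\fg_1$ and $\fg_2$ are abelian. Hence
\begin{equation}\label{eq-sum}
\Q(\fg_1 \oplus \fg_2) = \Q(\fg_1) \oplus \Q(\fg_2) .
\end{equation}
As $\Q(\fg) = \fg^*$ for abelian $\fg$, the reductive case reduces to the simple
one. From now on $\fg$ is a real simple Lie algebra, and $G$ is its connected
adjoint group. We write $gx$ for $\Ad(g)x$.

Automorphisms preserve the condition (\ref{eq-qs}), so $\Q(\fg)$ is a $G$-module.
Call $\zeta \in \Q(\fg)$ \emph{$G$-smooth} if the function $g \mapsto \zeta(gx)$ is
smooth on $G$ for every $x \in \fg$.

\begin{lemma}\label{lemma-smooth}
Every element of $\Q(\fg)$ is a pointwise limit of $G$-smooth ones.
\end{lemma}

\begin{proof}
For $\zeta \in \Q(\fg)$ and $\varphi \in C_c^\infty(G)$, put
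$\zeta_\varphi(x) = \int_G \varphi(a)\zeta(a^{-1}x)\,da$, where $da$ is a Haar
measure. This is a continuous quasi-state, and
$\zeta_\varphi(gx) = \int_G \varphi(ga)\zeta(a^{-1}x)\,da$ is smooth in $g$. It
remains to let $\varphi$ run through an approximate identity.
\end{proof}

An element $x \in \fg$ is \emph{hyperbolic}, respectively \emph{elliptic}, if
$\ad x$ is semisimple with real, respectively purely imaginary, eigenvalues. Every
$x$ is uniquely a sum $x_h + x_e + x_n$ of commuting hyperbolic, elliptic, and
nilpotent elements, whose adjoint operators are polynomials in $\ad x$. It follows
that each of the three components depends linearly on $x$ in any abelian
subalgebra. For any quasi-state $\zeta$ we have
\begin{equation}\label{eq-jordan}
\zeta(x) = \zeta(x_h) + \zeta(x_e) + \zeta(x_n) .
\end{equation}

Fix a Cartan decomposition $\fg = \fk \oplus \mathfrak p$, and maximal abelian
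subspaces $\fa \subseteq \mathfrak p$ and $\ft \subseteq \fk$. Thus $\dim\fa$ is the
real rank of $\fg$, and $\dim\ft \ge 1$ is the rank of $\fk$. Any commuting set of
hyperbolic elements is $G$-conjugate to a subset of $\fa$, and any commuting set of
elliptic elements to a subset of $\ft$.

\begin{lemma}\label{lemma-nilp}
Every nilpotent element of $\fg$ is a limit of hyperbolic elements, and also a
limit of elliptic elements. If $\fg$ is not compact, its nilpotent elements span it.
\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem, a nonzero nilpotent element $e$ belongs to an
$\Sl(2)$-triple $e,h,f$ in $\fg$. The element $e + \varepsilon f$ is hyperbolic for
$\varepsilon > 0$, and elliptic for $\varepsilon < 0$. The span of nilpotent
elements is $G$-invariant, hence an ideal, and it is nonzero if $\fg$ is not
compact.
\end{proof}

The center of $\fk$ has dimension $0$ or $1$, and in the second case $\fg$ is called
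\emph{Hermitian}. We use the following known fact (see \cite{gw} and
\cite[\S 7]{biw}). If $\fg$ is Hermitian, then the simply connected group with Lie
algebra $\fg$ carries a continuous homogeneous quasimorphism $\rho$ which does not
vanish on the one-parameter subgroup generated by the center of $\fk$. Homogeneous
quasimorphisms are invariant under conjugation and additive on commuting pairs.
Therefore $\mu = \rho \circ \exp$ is a $G$-invariant element of $\Q(\fg)$, nonzero on
the center of $\fk$ (cf. \cite{ep}, \cite{bh}). It is not linear, as $\fg$ has no
nonzero invariant linear functionals. If $\fg$ is not Hermitian, we put $\rho = 0$
and $\mu = 0$.

\begin{lemma}\label{lemma-inv}
Let $\zeta$ be a quasi-state on $\fg$.
\begin{enumerate}[\upshape(i)]
\item If $\zeta$ is constant on each orbit of hyperbolic elements, then it vanishes
on all hyperbolic elements.
\item If $\zeta$ is constant on each orbit of elliptic elements, then it coincides
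with a multiple of $\mu$ on all elliptic elements.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $\zeta|_\fa$ is a linear functional invariant under the Weyl group of
the restricted root system. As the restricted roots span $\fa^*$, it is zero. In
case (ii), $\zeta|_\ft$ is a linear functional invariant under the Weyl group of
$\fk$, so it vanishes on $\ft \cap [\fk,\fk]$. It is thus determined by its values on
the center of $\fk$. The same is true of $\mu|_\ft$, and the claim follows.
\end{proof}

\section{Linear maps from a torus to a module}\label{sec-torus}

In this section $\fs$ stands for either $\fa$ or $\ft$, and we assume that
$\dim\fs \ge 2$. Let $L$ and $S$ be the complexifications of $\fg$ and $\fs$, and let
$$
L = L_0 \oplus N, \qquad N = \bigoplus_{\alpha \in R} L_\alpha ,
$$
be the weight decomposition with respect to $S$, where $R$ is the set of nonzero
weights. We put $L_\gamma = 0$ if $\gamma$ is not a weight. Since $L$ has zero center,
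$R$ spans $S^*$. The weights are all real on $\fs$, or all purely imaginary on
$\fs$. Hence complex conjugation maps $L_\alpha$ to $L_{\pm\alpha}$, and
$\Ker\alpha \subset S$ is spanned by its intersection with $\fs$.

For $\alpha \in R$, let $A_\alpha$ be the sum of those $L_\gamma$ for which
$\gamma \notin \C\alpha$.

\begin{lemma}\label{lemma-gen}
$L = A_\alpha + [A_\alpha,A_\alpha]$ for any $\alpha \in R$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $I$, and the sum of all $L_\gamma$ with
$\gamma \in \C\alpha$ by $B$. Then $L = A_\alpha \oplus B$ and
$[B,A_\alpha] \subseteq A_\alpha$. Hence $[B,I] \subseteq I$ and
$[A_\alpha,L] \subseteq I$, so $I$ is an ideal. It is nonzero because
$\dim S \ge 2$, and it is stable under complex conjugation. As $\fg$ is simple,
$I = L$.
\end{proof}

The next statement is the algebraic core of the paper. The first step of its proof
follows the pattern of the first proof of \cite[Theorem 1]{mz}. The later steps,
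where proportional weights are reduced to nonproportional ones, use a device
familiar from the theory of central extensions of root-graded Lie algebras
\cite{bm}.

\begin{theorem}\label{th-alg}
Let $M$ be an $L$-module, possibly infinite-dimensional, and $\psi: S \to M$ a
linear map such that
$$
L_0 \bullet \psi(S) = 0, \qquad
L_\alpha \bullet \psi(\Ker\alpha) = 0 \quad\text{for any } \alpha \in R .
$$
Then there is a homomorphism of $L$-modules $\Phi: L \to M$ such that
$\psi(h) - \Phi(h)$ is annihilated by $L$ for any $h \in S$.
\end{theorem}

\begin{proof}
For $x \in L_\alpha$, $\alpha \in R$, the linear map $h \mapsto x \bullet \psi(h)$
vanishes on $\Ker\alpha$. So there is a linear map $\varphi: N \to M$ such that
\begin{equation}\label{eq-phi}
x \bullet \psi(h) = -\alpha(h)\varphi(x) = \varphi([x,h])
\end{equation}
for any $x \in L_\alpha$ and $h \in S$. We claim that
\begin{equation}\label{eq-equiv}
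x \bullet \varphi(y) = \varphi([x,y])
\end{equation}
for $x \in L_\alpha$ and $y \in L_\beta$, provided that $\beta \ne 0$ and
$\alpha + \beta \ne 0$.

If $\alpha = 0$, then $[x,y] \bullet \psi(h) = x \bullet (y \bullet \psi(h))$, and
(\ref{eq-equiv}) follows from (\ref{eq-phi}) on taking $h$ with $\beta(h) \ne 0$.

Let $\alpha$ and $\beta$ be linearly independent. Computing
$[x,y] \bullet \psi(h)$ by means of (\ref{eq-phi}) in two ways, we get
$$
(\alpha + \beta)(h)\,\varphi([x,y]) =
\beta(h)\, x \bullet \varphi(y) - \alpha(h)\, y \bullet \varphi(x) .
$$
Any $h$ with $\alpha(h) = 0$ and $\beta(h) \ne 0$ gives (\ref{eq-equiv}).

Finally, let $\alpha \ne 0$ be proportional to $\beta$. By Lemma \ref{lemma-gen} we
may assume that $x = [x_1,x_2]$, where $x_i \in L_{\gamma_i}$,
$\gamma_i \notin \C\alpha$, and $\gamma_1 + \gamma_2 = \alpha$. The weights
$\gamma_2$ and $\beta$ are linearly independent. So are $\gamma_1$ and
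$\gamma_2 + \beta$, because their sum is a nonzero multiple of $\alpha$, while
$\gamma_1 \notin \C\alpha$. The previous case, used twice, gives
$$
x_1 \bullet (x_2 \bullet \varphi(y)) = \varphi([x_1,[x_2,y]]) .
$$
Subtracting the same equality with $x_1$ and $x_2$ interchanged, we obtain
(\ref{eq-equiv}). The claim is proved.

Now work in the $L$-module $L \oplus M$. For $y \in N$, put
$\widehat y = (y,\varphi(y))$, and let $\widehat N$ be the space of all such
elements. By (\ref{eq-equiv}), if $y \in L_\beta$, then $\widehat y$ has weight
$\beta$, and $x \bullet \widehat y = \widehat{[x,y]}$ for $x \in L_\alpha$ with
$\alpha \ne -\beta$. Let $\Gamma_0$ be the span of the elements
$$
w = x \bullet \widehat y, \qquad x \in L_{-\beta},\ y \in L_\beta,\ \beta \in R .
$$
All of them have weight zero. Put $\Gamma = \widehat N \oplus \Gamma_0$, so that
$L \bullet \widehat N \subseteq \Gamma$. For $w$ as above and $z \in L_\gamma$ with
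$\gamma \notin \C\beta$, the element
$$
z \bullet w = [z,x] \bullet \widehat y + x \bullet \widehat{[z,y]}
$$
lies in $\widehat N$, since $\gamma \ne 0$. Thus
$A_\beta \bullet w \subseteq \widehat N$, and Lemma \ref{lemma-gen} yields
$L \bullet w \subseteq \widehat N + L \bullet \widehat N \subseteq \Gamma$.
Therefore $\Gamma$ is a finite-dimensional submodule of $L \oplus M$.

The projection $\Gamma \to L$ is surjective, because its image is an ideal
containing $N$. By Weyl's theorem on complete reducibility it has an $L$-equivariant
section $y \mapsto (y,\Phi(y))$. For $y \in L_\beta$, $\beta \in R$, the element
$(y,\Phi(y))$ has weight $\beta$, and so lies in $\widehat N$. Hence $\Phi = \varphi$
on $N$. By (\ref{eq-phi}),
$$
x \bullet (\psi(h) - \Phi(h)) = \varphi([x,h]) - \Phi([x,h]) = 0
$$
for any $x \in N$ and $h \in S$. As $N$ generates $L$, we are done.
\end{proof}

\begin{proposition}\label{prop-torus}
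Let $\zeta \in \Q(\fg)$.
\begin{enumerate}[\upshape(i)]
\item If $\dim\fa \ge 2$, there is $\ell \in \fg^*$ such that $\zeta = \ell$ on all
hyperbolic elements.
\item If $\dim\ft \ge 2$, there are $\ell \in \fg^*$ and $c \in \R$ such that
$\zeta = \ell + c\mu$ on all elliptic elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fs = \fa$ in case (i), and $\fs = \ft$ in case (ii). By Lemma \ref{lemma-inv},
applied to $\zeta - \ell$, it is enough to find $\ell \in \fg^*$ and $u \in \fs^*$
such that
\begin{equation}\label{eq-lu}
\zeta(gh) = \ell(gh) + u(h)
\end{equation}
for any $g \in G$ and $h \in \fs$. The functions on $G \times \fs$ given by the
right-hand side form a finite-dimensional space, which is closed under pointwise
limits. By Lemma \ref{lemma-smooth} we may therefore assume that $\zeta$ is
$G$-smooth.

Let $M$ be the space of smooth complex-valued functions on $G$. It is an $L$-module,
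with $x \in \fg$ acting by
$$
(x \bullet f)(g) = \frac{d}{dt}\Big|_{t=0} f(g \exp tx) .
$$
Define $\psi(h) \in M$ for $h \in \fs$ by $\psi(h)(g) = \zeta(gh)$. As each $g\fs$ is
an abelian subalgebra, $\psi$ is linear, and we extend it to $S$ by
$\C$-linearity. If $x \in \fg$ commutes with $h \in \fs$, then $\exp tx$ fixes $h$,
and so $x \bullet \psi(h) = 0$. By linearity, the same holds for any $x \in L$
commuting with $h$. Since $\Ker\alpha$ is spanned by elements of $\fs$, the
hypotheses of Theorem \ref{th-alg} are satisfied.

Let $\Phi$ be the resulting homomorphism, and put $\ell(y) = \Phi(y)(1)$. For fixed
$y \in L$, the derivative of the function $g \mapsto \Phi(g^{-1}y)(g)$ along
$x \in \fg$ is
$$
\big(x \bullet \Phi(g^{-1}y)\big)(g) - \Phi([x,g^{-1}y])(g) = 0 .
$$
As $G$ is connected, this function is constant, which means that
$\Phi(y)(g) = \ell(gy)$ for all $y$ and $g$. The elements of $M$ annihilated by $L$
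are the constants. So (\ref{eq-lu}) holds with complex-valued $\ell$ and $u$, and it
remains to take real parts.
\end{proof}

\section{Algebras in which neither torus is a line}\label{sec-high}

The linear functionals in the two parts of Proposition \ref{prop-torus} need not
agree a priori. Continuity at nilpotent elements forces them to do so.

\begin{theorem}\label{th-high}
If $\dim\fa \ne 1$ and $\dim\ft \ne 1$, then $\Q(\fg) = \fg^* \oplus \R\mu$.
\end{theorem}

\begin{proof}
Let $\zeta \in \Q(\fg)$. By Proposition \ref{prop-torus}(ii), after subtracting an
element of $\fg^* \oplus \R\mu$ we may assume that $\zeta$ vanishes on elliptic
elements. If $\fg$ is compact, all its elements are elliptic, and $\zeta = 0$.

Otherwise $\dim\fa \ge 2$, and $\zeta$ coincides with some $\ell \in \fg^*$ on
hyperbolic elements. Approximating a nilpotent element $e$ in the two ways provided
by Lemma \ref{lemma-nilp}, we get $\zeta(e) = 0$ and $\zeta(e) = \ell(e)$. As
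nilpotent elements span $\fg$, we have $\ell = 0$. Now $\zeta = 0$ by
(\ref{eq-jordan}).
\end{proof}

For $\fg = \Sp(2n,\R)$ we have $\dim\fa = \dim\ft = n$, so Theorem \ref{th-high}
covers all $n \ge 2$.

\section{The remaining algebras}\label{sec-exc}

According to the classification of real simple Lie algebras, $\dim\ft = 1$ exactly
for $\Su(2)$, $\Sl(2,\R)$, $\Sl(2,\C)$, and $\Sl(3,\R)$.

The first three cases are immediate. In $\Su(2)$ and $\Sl(2,\R)$ commuting elements
are proportional, so $\Q(\fg)$ consists of all continuous functions satisfying
$\zeta(ax) = a\zeta(x)$ for $a \in \R$. In $\Sl(2,\C)$ the maximal abelian
subalgebras are the complex lines. Hence $\Q(\fg)$ consists of the real parts of
all continuous functions $\eta: \fg \to \C$ satisfying $\eta(ax) = a\eta(x)$ for
$a \in \C$; here $\eta(x) = \zeta(x) - i\zeta(ix)$. All three spaces are
infinite-dimensional.

Two cases are left, and we treat them together:
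\begin{enumerate}[\upshape(a)]
\item $\dim\fa = 1$ and $\dim\ft \ge 2$. Here $\fg$ is $\So(n,1)$ with $n \ge 4$,
$\Su(n,1)$ or $\Sp(n,1)$ with $n \ge 2$, or $\mathsf f_{4(-20)}$. We put
$\fs = \fa$ and $\pi(x) = x_h$.
\item $\fg = \Sl(3,\R)$, so $\dim\fa = 2$ and $\dim\ft = 1$. We put $\fs = \ft$ and
$\pi(x) = x_e$.
\end{enumerate}

Let $h_0$ span $\fs$, and let $\mathcal O = Gh_0$. The Weyl group sends $h_0$ to
$-h_0$, so $\mathcal O = -\mathcal O$. Thus for any $x \in \fg$ either $\pi(x) = 0$,
in which case we put $\tau(x) = 0$, or
$$
\pi(x) = \tau(x)p(x), \qquad \tau(x) > 0,\ p(x) \in \mathcal O ,
$$
with unique $\tau(x)$ and $p(x)$. In case (a), $\tau(x)$ and $p(x)$ encode the
translation speed and the oriented axis of the Killing field $x$ on the symmetric
space.

Up to a constant factor, $\tau(x)$ is the largest real part, in case (a), or the
largest imaginary part, in case (b), of an eigenvalue of $\ad x$. So $\tau$ is
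continuous. Moreover, these real, respectively imaginary, parts form the set
$\tau(x)E$, where $E$ is a fixed finite set. Where $\tau > 0$, the eigenvalues thus
fall into separated groups indexed by $E$, and the corresponding spectral
projections depend continuously on $x$. As $\ad p(x)$ is a fixed linear combination
of these projections, $p$ is continuous on the open set $\{\tau > 0\}$. In
particular, $\mathcal O = \{x \mid \tau(x) = 1,\ p(x) = x\}$ is closed in $\fg$.

Choose a norm on $\fg$, and define a positive weight function on $\mathcal O$ by
$$
w(q) = \inf\{\, |x| \mid x \in \fg,\ \pi(x) = q \,\} .
$$
Let $\mathcal F$ be the space of continuous odd functions $f$ on $\mathcal O$ such
that $f(q)/w(q) \to 0$ as $q \to \infty$. It contains all compactly supported
continuous odd functions, so it is infinite-dimensional. For $f \in \mathcal F$, put
$$
\zeta_f(x) = \tau(x)f(p(x)) \ \text{ if } \tau(x) > 0, \qquad
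\zeta_f(x) = 0 \ \text{ if } \tau(x) = 0 .
$$

\begin{proposition}\label{prop-exc}
In the cases {\upshape(a)} and {\upshape(b)},
$$
\Q(\fg) = \fg^* \oplus \R\mu \oplus \{\, \zeta_f \mid f \in \mathcal F \,\} .
$$
\end{proposition}

\begin{proof}
Let $f \in \mathcal F$. On an abelian subalgebra the map $\pi$ is linear, and its
image is conjugate to a subspace of $\fs$. So $\pi(x) = \lambda(x)q$ on this
subalgebra, for some $q \in \mathcal O$ and a linear functional $\lambda$. As $f$ is
odd, $\zeta_f(x) = \lambda(x)f(q)$ there. Hence $\zeta_f$ is a quasi-state.

It is continuous on $\{\tau > 0\}$. Let $x_j \to x$, where $\tau(x_j) > 0$ and
$\tau(x) = 0$. Given $\varepsilon > 0$, choose a compact set
$C \subset \mathcal O$ outside of which $|f| \le \varepsilon w$. If $p(x_j) \in C$,
then $|\zeta_f(x_j)| \le \tau(x_j)\max_C |f|$, which tends to zero. Otherwise
$$
|\zeta_f(x_j)| \le \varepsilon\,\tau(x_j)\,w(p(x_j)) \le \varepsilon |x_j| ,
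$$
because $\pi(x_j/\tau(x_j)) = p(x_j)$. Thus $\zeta_f(x_j) \to 0$, and
$\zeta_f \in \Q(\fg)$.

Conversely, let $\zeta \in \Q(\fg)$. By Proposition \ref{prop-torus}, after
subtracting an element of $\fg^* \oplus \R\mu$ we may assume that $\zeta$ vanishes on
all elliptic elements in case (a), and on all hyperbolic elements in case (b). By
Lemma \ref{lemma-nilp} it vanishes on nilpotent elements too. By
(\ref{eq-jordan}), $\zeta(x) = \zeta(\pi(x))$. So $\zeta$ is given by the formula for
$\zeta_f$, with the continuous odd function $f = \zeta|_{\mathcal O}$.

Suppose that $f \notin \mathcal F$. Then there are $\varepsilon > 0$ and a sequence
$q_j \to \infty$ in $\mathcal O$ with $|f(q_j)| \ge \varepsilon w(q_j)$. Choose $x_j$
with $\pi(x_j) = q_j$ and $|x_j| \le 2w(q_j)$. Passing to a subsequence, we may
assume that $y_j = x_j/|x_j|$ converges to some $y$. Since
$|\zeta(y_j)| \ge \varepsilon/2$, we have $\zeta(y) \ne 0$, and so $\tau(y) > 0$. But
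then $q_j = p(y_j) \to p(y)$, a contradiction.

To see that the sum is direct, suppose that $\ell + c\mu + \zeta_f = 0$. Take a
nonzero element $x$ which is elliptic in case (a) and hyperbolic in case (b). Then
$\zeta_f$ vanishes on $Gx$, so $\ell$ is constant on $Gx$. The differences of
elements of $Gx$ span a nonzero ideal, whence $\ell = 0$. Restricting to $\ft$ in
case (a), we get $c\mu = 0$, while in case (b) $\mu = 0$ by definition. Hence also
$f = 0$.
\end{proof}

Putting together Theorem \ref{th-high} and the results of this section, we obtain
the classification.

\begin{theorem}\label{th-main}
Let $\fg$ be a real simple Lie algebra.
\begin{enumerate}[\upshape(i)]
\item Suppose that $\fg$ is not of real rank one, and is not isomorphic to $\Su(2)$
or $\Sl(3,\R)$. Then $\Q(\fg) = \fg^*$ if $\fg$ is not Hermitian, and
$\Q(\fg) = \fg^* \oplus \R\mu$, of dimension $\dim\fg + 1$, if it is Hermitian.
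\item In all other cases $\Q(\fg)$ is infinite-dimensional. It is described at the
beginning of this section for $\Su(2)$, $\Sl(2,\R)$, $\Sl(2,\C)$, and by
Proposition \ref{prop-exc} for the rest.
\end{enumerate}
\end{theorem}

By (\ref{eq-sum}), this determines $\Q(\fg)$ for every reductive $\fg$.

\section{Bounded quasi-states on compact Lie algebras}\label{sec-b}

A quasi-state is called \emph{bounded} if it is bounded on the unit ball. No
measurability is assumed. For noncompact algebras this is strictly weaker than
continuity in general, as the following example, of the kind given in \cite{ep},
shows. Let $e \in \Sl(n,\R)$ be a single nilpotent Jordan block. Put
$\zeta(a_1e + \dots + a_{n-1}e^{n-1}) = a_1$, and $\zeta = 0$ outside the centralizer
of $e$. Every element on which $\zeta$ is nonzero has the same centralizer as $e$,
so $\zeta$ is a bounded discontinuous quasi-state.

In this section $\fg$ is compact, with an invariant Euclidean norm.

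\begin{theorem}\label{th-b}
Every bounded quasi-state on a compact simple Lie algebra other than $\Su(2)$ is
linear.
\end{theorem}

By Theorem \ref{th-high}, only continuity has to be proved. For a bounded
quasi-state $\zeta$ and $h \in \ft$, put $f_h(g) = \zeta(gh)$. Call $x \in \fg$
\emph{$h$-admissible} if there is a constant $C$ such that
$$
|f_h(g \exp tx) - f_h(g)| \le C|t|
$$
for all $g \in G$ and $t \in \R$. Any element commuting with $h$ is $h$-admissible.

\begin{lemma}\label{lemma-adm}
Suppose that $\ft$ is spanned by elements $h$ for which the $h$-admissible elements
span $\fg$. Then $\zeta$ is continuous.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $\fg$ consisting of $h$-admissible elements. The
products $\exp t_1x_1 \cdots \exp t_mx_m$ with small $t_i$ fill a neighborhood of
$1$, and multiplying $g$ on the right by such a product changes $f_h(g)$ by
$O(\sum |t_i|)$. So $f_h$ is continuous. As $f_h$ is linear in $h$, the function
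$(g,h) \mapsto \zeta(gh)$ is continuous on $G \times \ft$. The map
$(g,h) \mapsto gh$ is a proper surjection onto $\fg$, so $\zeta$ is continuous.
\end{proof}

For $\Su(3)$ we rely on Gleason's theorem \cite{gleason}: a nonnegative function on
the unit sphere of $\C^3$ having the same sum over all orthonormal bases is the
restriction of a Hermitian form. If $\zeta$ is a bounded quasi-state on $\Su(3)$, the
function $v \mapsto \zeta\big(i(vv^* - \frac13)\big)$ is bounded, and its sum over
any orthonormal basis is zero. Gleason's theorem applies to it after adding a
constant, and diagonalization then shows that $\zeta$ is linear.

The algebra $\So(5)$ does not contain $\Su(3)$, and needs an argument of its own.

\begin{lemma}\label{lemma-so5}
Every bounded quasi-state $\zeta$ on $\So(5)$ is linear.
\end{lemma}

\begin{proof}
Identify $\So(5)$ with $\bigwedge^2\R^5$. Let $e,b,c,d$ be orthonormal vectors, and
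$*$ the Hodge operator of their span, oriented so that
$*(e \wedge c) = d \wedge b$. The two eigenspaces of $*$ are commuting ideals of
$\So(4)$, so $\zeta(X) = \zeta(X^+) + \zeta(X^-)$ for $X \in \So(4)$, where
$X^\pm = \frac12(X \pm {*X})$. For $X, Y \in \So(4)$, both
$\zeta(X+Y) + \zeta(X-Y)$ and $\zeta(X + {*Y}) + \zeta(X - {*Y})$ are therefore equal
to
$$
\zeta(X^+ + Y^+) + \zeta(X^+ - Y^+) + \zeta(X^- + Y^-) + \zeta(X^- - Y^-) .
$$
Taking $X = s\,e \wedge b$ and $Y = t\,e \wedge c$, we get
\begin{equation}\label{eq-four}
\zeta(e \wedge (sb + tc)) + \zeta(e \wedge (sb - tc)) =
\zeta((se + td) \wedge b) + \zeta((se - td) \wedge b) .
\end{equation}
Fix $e$, $b$, $s$, $t$. Then $c,d$ is an arbitrary orthonormal pair in a
$3$-dimensional space. The right-hand side of (\ref{eq-four}) does not involve $c$,
and any two vectors $c,c'$ have a common orthogonal unit vector $d$. Hence the
left-hand side does not depend on $c$.

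This means that for unit vectors $u,v \in e^\perp$, the sum
$\zeta(e \wedge u) + \zeta(e \wedge v)$ depends only on $u+v$ (for $u+v = 0$ it is
zero). Replacing $v$ by $-v$, we get a function $k$ on the ball of radius $2$ in
$e^\perp$ such that
$$
\zeta(e \wedge u) - \zeta(e \wedge v) = k(u-v) .
$$
We have $|k| \le C$, with $C$ independent of $e$.

Any circle of radius at most $1$ in $e^\perp$ can be translated into the unit
sphere. So $k(z_1 - z_2) + k(z_2 - z_3) = k(z_1 - z_3)$ for any three points of such
a circle. Let $0 < |z| \le 1$, and write $z = z' + z''$ with $|z'| = |z''| = |z|$.
The vertices $z, z', 0$ of an equilateral triangle give $k(z'') + k(z') = k(z)$. The
points $z, z', -z'', -z$ lie on a circle of radius $|z|$, and give
$$
k(2z) = k(z'') + k(z) + k(z') = 2k(z) .
$$
Doubling $z$ until its length exceeds $1$, we conclude that $|k(z)| \le C|z|$ for all
$|z| \le 2$. Thus
\begin{equation}\label{eq-lip}
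|\zeta(e \wedge u) - \zeta(e \wedge v)| \le C|u-v|
\end{equation}
for any unit vector $e$ and unit vectors $u,v \perp e$.

Let $e_1,\dots,e_5$ be the standard basis, and $h = e_1 \wedge e_2$. The rotations
generated by $e_i \wedge e_j$ either fix $h$, or fix one of the vectors $e_1,e_2$. By
(\ref{eq-lip}), all $e_i \wedge e_j$ are $h$-admissible. The same holds for
$h = e_3 \wedge e_4$. So $\zeta$ is continuous by Lemma \ref{lemma-adm}, and linear
by Theorem \ref{th-high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-b}]
For a root $\alpha$ of $\fg$ with respect to $\ft$, let
$\fg(\alpha) \simeq \Su(2)$ be the corresponding subalgebra. Suppose that
$\fg(\alpha)$ lies in a subalgebra isomorphic to $\Su(3)$ or $\So(5)$. By the two
cases just treated, the function $x \mapsto \zeta(gx)$ is then linear on
$\fg(\alpha)$, and its norm is bounded independently of $g \in G$. Write $h \in \ft$
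as $h' + h''$, where $\alpha(h') = 0$ and $h'' \in \fg(\alpha)$. For
$x \in \fg(\alpha)$ we have
$$
f_h(g \exp tx) = \zeta(gh') + \zeta\big(g(\exp tx)h''\big) .
$$
So all elements of $\fg(\alpha)$ are $h$-admissible, for any $h \in \ft$.

The root system is irreducible of rank at least $2$, so every root $\alpha$ lies in
a plane which meets it in an irreducible subsystem of rank $2$. If $\fg$ is not of
type $G_2$, this subsystem is $A_2$ or $B_2$, and the above applies to $\alpha$. As
$\fg$ is spanned by $\ft$ and the subalgebras $\fg(\alpha)$, Lemma \ref{lemma-adm}
shows that $\zeta$ is continuous.

Let $\fg$ be of type $G_2$. Its long roots generate $\Su(3)$, so the above applies to
them. Let $\beta$ be a short root, and $h \in \ft$ an element with $\beta(h) = 0$. If
$a \in \exp\fg(\beta)$, then $f_h(ga) = f_h(g)$ for all $g$. Hence $ax$ is
$h$-admissible whenever $x$ is. The span of the $h$-admissible elements is therefore
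a $\fg(\beta)$-submodule, and it contains $\ft$, $\fg(\beta)$, and $\fg(\alpha)$ for all
long $\alpha$. Every short root other than $\pm\beta$ lies in the $\beta$-string
through a long root, so this submodule is the whole of $\fg$. Such elements $h$, for
varying $\beta$, span $\ft$, and again $\zeta$ is continuous.

In both cases $\zeta$ is linear by Theorem \ref{th-high}.
\end{proof}

\section{Lie groups and quasimorphisms}\label{sec-gr}

Theorem \ref{th-main} leads to a characterization of the quasimorphism $\rho$ in
which neither invariance under conjugation nor boundedness of the defect is
assumed.

\begin{corollary}
Let $\fg$ be as in Theorem \ref{th-main}{\upshape(i)}, and $\widetilde G$ the simply
connected group with Lie algebra $\fg$. If $q: \widetilde G \to \R$ is continuous,
and $q(ab) = q(a) + q(b)$ whenever $ab = ba$, then $q$ is a multiple of $\rho$. In
particular, $q = 0$ if $\fg$ is not Hermitian.
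\end{corollary}

\begin{proof}
We have $q \circ \exp \in \Q(\fg)$. Subtracting a multiple of $\rho$ from $q$, we may
assume that $q \circ \exp = \ell \in \fg^*$. As $\ft$ generates a compact torus in $G$,
there is a nonzero $h \in \ft$ such that $\exp h$ is central in $\widetilde G$. Then
$\exp(gh) = \exp h$ for all $g \in G$. So $\ell$ is constant on the orbit $Gh$, whence
$\ell = 0$. Thus $q$ vanishes on $\exp\fg$.

Let $a \in \widetilde G$. The Zariski closure of the cyclic group generated by
$\Ad(a)$ is an abelian subgroup of $\Aut(\fg)$ with finitely many connected
components. Hence $\Ad(a^n) = \exp(\ad x)$ for some $n \ge 1$ and $x \in \fg$, that
is, $a^n = z\exp x$ with $z$ central. The center of $\widetilde G$ lies in
$\exp\fk$, so $nq(a) = q(z) + q(\exp x) = 0$.
\end{proof}

Our results do not cover non-reductive Lie algebras. For them,
Lemma \ref{lemma-gen} and the splitting used in Theorem \ref{th-alg} may both fail,
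and the invariant quasi-states found in \cite{bh} show that new phenomena do occur.
A natural next case is that of perfect Lie algebras whose Levi factor is a sum of
algebras as in Theorem \ref{th-main}(i).

\end{document}
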